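# Gromov–Wasserstein Distances between High-Dimensional Gaussian Distributions: a Closed Form for All Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically the Gromov–Wasserstein distances between two Gaussian measures whose covariance matrices have large stable rank. The transport plan is unrestricted, the two dimensions need not be comparable, and all exponents of the loss and of the ground distance are allowed. The formula comes from a sharp bound on the joint law of the two pairwise distances. Under any plan, this law is asymptotically dominated by a bivariate normal law with correlation $(1+\rho)/2$, where $\rho$ is the cosine between the ordered spectra. One nonlinear plan attains the bound and is asymptotically optimal for all exponents at once. Gaussian plans reach only the correlation $\rho$, and can overestimate the distance by a factor $\sqrt2$.

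## 1 Introduction

The quadratic Wasserstein distance between Gaussian measures is an explicit function of their means and covariances [4]. The Gromov–Wasserstein distances [8] extend optimal transport to measures on different spaces, and very few of their values are known. For probability measures $\mu$ on $\mathbb R^m$ and $\nu$ on $\mathbb R^n$, and for $1\le p<\infty$ and $q>0$, set
$$
GW_{p,q}(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\big\|\,|X-X'|^q-|Y-Y'|^q\,\big\|_p ,\tag{GW}
$$
where $(X,Y)$ and $(X',Y')$ are independent with law $\pi$. Up to a factor $2$, Mémoli's original distances correspond to $q=1$.

Salmona, Delon and Desolneux [10] asked for the value and the optimal plans of (GW) between Gaussian measures. For $p=q=2$ they obtained a lower bound $LGW_2$. They also proved that the best Gaussian plan matches principal components, which gives an upper bound $GGW_2$, and they conjectured that this plan is optimal. Huang, Sun and Yang [6] showed that it is optimal only when the spectra are proportional, which leaves the value undetermined. Closed forms are known for the quadratic loss on inner products [10, 3], for its entropic version [7], and for quadratic losses on spheres [1, 15]. The existence of optimal maps is studied in [5, 6].

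In these works the loss is a square, so the objective depends only on a covariance between two kernels. For $p\ne2$ it depends on the whole joint law of $|X-X'|$ and $|Y-Y'|$. In high dimension each distance satisfies a central limit theorem. The pair need not, because $Y$ may depend on $X$ in an arbitrary way.

We find the sharp asymptotic bound on this joint law, and deduce the value of (GW) for all $p$ and $q$. To our knowledge, no such formula was available. Section 2 states the results and reformulates the problem. Section 3 proves the bound for arbitrary plans, and Section 4 constructs a plan that attains it. Section 5 computes the distances and compares them with the bounds of [10]. The lemmas are proved in the Appendix.

## Notations

- $|\cdot|$ is the Euclidean norm, $\|\cdot\|_p$ the $L^p$ norm, and $\|\cdot\|_F$ the Frobenius norm. $\Pi(\mu,\nu)$ is the set of plans with marginals $\mu$ and $\nu$.
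- $\mu=\mathcal N(m_0,\Sigma_0)$ and $\nu=\mathcal N(m_1,\Sigma_1)$. The covariances are nonzero and may be singular.
- $\alpha,\beta\in\mathbb R^N$ list their eigenvalues in nonincreasing order, completed by zeros, with $N=\max(m,n)$.
- $a=\alpha/|\alpha|$, $b=\beta/|\beta|$, $\rho=\langle a,b\rangle$ and $\delta=\max(a_1,b_1)$. Thus $\delta^{-2}$ is the smaller of the two stable ranks $\|\Sigma_i\|_F^2/\|\Sigma_i\|_{\rm op}^2$.
- Unless stated otherwise, $o(\cdot)$ refers to $\delta\to0$. It is uniform in the dimensions, the measures and the plan, but may depend on $p$ and $q$.
- $G$ is a standard normal variable. $\Gamma_r$ is a centered normal pair with unit variances and correlation $r$, and $\Phi_r$ is its distribution function.
- A *coupling* is a pair $(U,V)$ of standard Gaussian vectors of the same dimension, with an arbitrary joint law.
- $\mathbf 1_j$ is the vector whose first $j$ coordinates are $1$ and whose other coordinates are $0$.
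- $h_k$ is the orthonormal Hermite polynomial of degree $k$. For a multi-index $\kappa$, we write $h_\kappa(x)=\prod_jh_{\kappa_j}(x_j)$ and $|\kappa|=\sum_j\kappa_j$.

## 2 Main results and derivation of the general problem

Let $D_0$ and $D_1$ be the variables $|X-X'|^2$ and $|Y-Y'|^2$, centered and scaled to have variance one. Along a sequence of pairs $(\mu,\nu)$ with $\delta\to0$, call a sequence of plans *aligned* if
$$
\operatorname{Corr}\big(|X-m_0|^2,|Y-m_1|^2\big)\to1
\qquad\text{and}\qquad
\rho-\frac{\|\operatorname{Cov}(X,Y)\|_F^2}{|\alpha||\beta|}\to0 .
$$

**Theorem 2.1.**

*(i) For every plan $\pi\in\Pi(\mu,\nu)$, uniformly in $s,t\in\mathbb R$,*
$$
\mathbb P(D_0\le s,\ D_1\le t)\le\Phi_{(1+\rho)/2}(s,t)+o(1).\tag{2.1}
$$

*(ii) A sequence of plans satisfies $\sup_{s,t}|\mathbb P(D_0\le s,D_1\le t)-\Phi_{(1+\rho)/2}(s,t)|\to0$ if and only if it is aligned.*

*(iii) Aligned sequences exist whenever $\delta\to0$.*

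**Theorem 2.2.** *Fix $1\le p<\infty$ and $q>0$. Let $s_0$ and $s_1$ be the standard deviations of $|X-X'|^q$ and $|Y-Y'|^q$, and put*
$$
\Delta=\mathbb E|X-X'|^q-\mathbb E|Y-Y'|^q,\qquad \sigma^2=s_0^2+s_1^2-(1+\rho)s_0s_1 .
$$
*Then*
$$
\boxed{\;GW_{p,q}^2(\mu,\nu)=\|\Delta+\sigma G\|_p^2+o(s_0^2+s_1^2).\;}\tag{2.2}
$$
*Every aligned sequence of plans achieves this value. If $p>1$ and $s_0/s_1$ stays bounded away from $0$ and $\infty$, only aligned sequences achieve it.*

The quantities $\Delta,s_0,s_1$ depend only on the spectra. Simple equivalents are given in (5.1).

We now pass to principal coordinates. Up to isometries, any plan is the law of $X=(\sqrt{\alpha_i}U_i)_i$ and $Y=(\sqrt{\beta_i}V_i)_i$ for a coupling $(U,V)$. Coordinates attached to zero eigenvalues are filled in with independent normal variables. With primes denoting an independent copy, define
$$
R=\sum_i a_i\frac{U_i^2-1}{\sqrt2},\quad S=\sum_i b_i\frac{V_i^2-1}{\sqrt2},\quad
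\xi=\sum_i a_iU_iU_i',\quad \eta=\sum_i b_iV_iV_i'.\tag{2.3}
$$
Expanding the squared distances gives
$$
(D_0,D_1)=\tfrac12(R+R',S+S')-\tfrac1{\sqrt2}(\xi,\eta),\tag{2.4}
$$
and therefore
$$
\mathbb E[D_0D_1]=\tfrac12\mathbb E[RS]+\tfrac12\mathbb E[\xi\eta],\qquad
\mathbb E[\xi\eta]=\frac{\|\operatorname{Cov}(X,Y)\|_F^2}{|\alpha||\beta|}.\tag{2.5}
$$

Each of $R,S,\xi,\eta,D_0,D_1$ is a weighted sum of i.i.d. centered variables and has variance one. Its moments of each order are bounded independently of the weights. Since $\sum a_i^3\le\delta$ and $\sum b_i^3\le\delta$, each converges in law to $G$ as $\delta\to0$, by Lyapunov's theorem. Consequently their joint laws are tight, and moments converge along any subsequence that converges in law.

**Lemma 2.1.** *Let $a,b$ be any nonnegative nonincreasing vectors. Let $(U,V)$ and $(U',V')$ be independent couplings, possibly with different laws, and define $\xi,\eta$ by (2.3).*

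*(i) We have $\mathbb E[\xi\eta]\le\langle a,b\rangle$.*

*(ii) If the two couplings have the same law, then*
$$
\Big\|\sum_i a_iU_iU_i'-\sum_i a_iV_iV_i'\Big\|_2^2\le2\sum_i a_i^2\,\mathbb E(U_i-V_i)^2 .
$$

For couplings with the same law, part (i) is Lemma 3.2 of [10]. With (2.5) it gives $\mathbb E[D_0D_1]\le(1+\rho)/2$, which is equivalent to the bound $LGW_2$. The task is to turn this inequality between covariances into an inequality between distribution functions.

## 3 Study of the general problem

Let $\mathcal S$ be the set of functions $F\in C^3(\mathbb R^2)$ such that $\partial_1\partial_2F\ge0$ and all partial derivatives of orders $0$ to $3$ are bounded by $1$. It is stable under translations, under averages of translations, and under $F\mapsto F(t\,\cdot)$ for $|t|\le1$. We use three classical facts.

- **(F1)** Convergence in law implies convergence of $\mathbb EF$ uniformly over $\mathcal S$, because these functions are uniformly bounded and Lipschitz.
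- **(F2)** For a centered normal pair with fixed variances, $\mathbb EF$ is nondecreasing in the covariance. Its derivative is $\mathbb E\,\partial_1\partial_2F$.
- **(F3)** If $A$ and $B$ have the same law, then $\mathbb EF(A,B)\le\mathbb EF(A,A)$ for $F\in\mathcal S$ [2].

We first treat weights that live on a single scale. We then reduce general spectra to this case.

### 3.1 Weights on a single scale

**Proposition 3.1.** *For every $K\ge1$ and $\varepsilon>0$ there is $N_1$ with the following property. Let $N\ge N_1$ and $0\le w\le2$, and let $a,b\in[0,Kw/\sqrt N]^N$ be nonincreasing. Let $(U,V)$ and $(U',V')$ be independent couplings in dimension $N$, possibly with different laws. Then, for $Z$ standard Gaussian in $\mathbb R^N$ and all $F\in\mathcal S$,*
$$
\mathbb EF(\xi,\eta)\le\mathbb EF(\langle a,Z\rangle,\langle b,Z\rangle)+\varepsilon w^2.\tag{3.1}
$$

The proof uses two lemmas. The first is a dimension count. A Hermite polynomial of degree $k$ in normalized inner products on $\mathbb R^d$ is close to a kernel of rank of order $d^k$. Kernels with flat spectra and very different ranks are almost orthogonal, whatever the coupling.

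**Lemma 3.1.** *Fix $J$, and split $\{1,\dots,Jd\}$ into consecutive blocks $B_1,\dots,B_J$ of size $d$. For each $d$, take independent couplings $(U,V)$ and $(U',V')$, and put*
$$
x_j^{(d)}=d^{-1/2}\sum_{i\in B_j}U_iU_i',\qquad y_j^{(d)}=d^{-1/2}\sum_{i\in B_j}V_iV_i'.
$$
*Let $(x,y)$ be a subsequential limit in law as $d\to\infty$. Then $(x,y)$ is a coupling in dimension $J$, and*
$$
\mathbb E[h_\kappa(x)h_\lambda(y)]=0\quad\text{whenever }|\kappa|\ne|\lambda|.\tag{3.2}
$$
*Moreover, for all $j,l\le J$ and all $k$,*
$$
\Big|\mathbb E\Big[h_k\Big(\tfrac{\langle\mathbf 1_j,x\rangle}{\sqrt j}\Big)\,h_k\Big(\tfrac{\langle\mathbf 1_l,y\rangle}{\sqrt l}\Big)\Big]\Big|\le\Big(\frac{\min(j,l)}{\sqrt{jl}}\Big)^k.\tag{3.3}
$$

**Lemma 3.2.** *Let $(x,y)$ be a coupling satisfying (3.2) and (3.3), and let $f,g\in\mathbb R^J$ be nonnegative and nonincreasing. Then the law of $(\langle f,x\rangle,\langle g,y\rangle)$ is a mixture of centered normal laws with variances $|f|^2,|g|^2$ and with covariances in $[-\langle f,g\rangle,\langle f,g\rangle]$.*

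The existence of the mixture is a theorem of Sarmanov and Bratoeva [11]. What we need in addition is the bound on every component of the mixture.

*Proof of Proposition 3.1.* The two random pairs in (3.1) are centered and have the same variances. Their covariances are ordered by Lemma 2.1(i), and their third absolute moments are $O(K^3w^3)$. By Taylor expansion at the origin, the difference of the two expectations is at most $CK^3w^3$, with $C$ absolute. This proves (3.1) for $w\le w_0:=\varepsilon/(CK^3)$.

Suppose that the proposition fails. Then there is a sequence with $N\to\infty$, weights at most $2K/\sqrt N$, and functions $F_N\in\mathcal S$, along which the difference exceeds $\varepsilon w_0^2$.

Fix $J$ and let $d=\lfloor N/J\rfloor$. Replace $a$ on each block $B_j$ by its last value on that block, and by zero after the last block. The oscillations of $a$ on the blocks sum to at most $2K/\sqrt N$. The new vector $\bar a$ therefore satisfies
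$$
|a-\bar a|^2\le4K^2(1/J+J/N).
$$
This replacement moves both $\xi$ and $\langle a,Z\rangle$ by $|a-\bar a|$ in $L^2$. Do the same for $b$. If $J$ is large enough, the difference still exceeds $\varepsilon w_0^2/2$ for all large $N$.

The modified pair is $(\langle f,x^{(d)}\rangle,\langle g,y^{(d)}\rangle)$, where $f,g\in[0,2K]^J$ are nonincreasing. Pass to a subsequence along which $f$, $g$ and the law of $(x^{(d)},y^{(d)})$ converge. By the two lemmas and (F2), the difference between the limiting expectations is nonpositive for every $F\in\mathcal S$. By (F1), this is a contradiction. ∎

### 3.2 Arbitrary spectra

A general spectrum can be spread over an unbounded number of scales, and a plan can make all these scales interact. We remove most of this interaction with Talagrand's inequality [12]: for the standard Gaussian measure $\gamma$ and any probability measure $\lambda$ on the same space,
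$$
W_2^2(\lambda,\gamma)\le2\,\mathrm{KL}(\lambda\,|\,\gamma).\tag{3.4}
$$

*Proof of Theorem 2.1(i).* Fix $0<\varepsilon<1/2$. Below, $C$ denotes absolute constants.

**Step 1: separating the scales.** Put
$$
L=\lceil\varepsilon^{-2}\rceil,\qquad M=\lceil\varepsilon^{-2}\log(1/\varepsilon)\rceil\ge2,\qquad K=\sqrt{2M^{L-1}}.
$$
Let $N_1$ be given by Proposition 3.1. Choose a positive multiple $j_0$ of $L$ with $M^{j_0}\ge N_1$. All these numbers depend only on $\varepsilon$.

Give the index $i$ the mass $c_i=a_i^2+b_i^2$. This sequence is nonincreasing and has sum $2$. For some $r\in\{0,\dots,L-1\}$, the intervals $(M^j,M^{j+1}]$ with $j\equiv r\pmod L$ have total mass at most $2/L$. For $k\ge1$, define
$$
n_k=M^{j_0+r+1+(k-1)L},\qquad I_k=(n_k,\ n_{k+1}/M],\qquad w_k^2=\sum_{n_k/M<i\le n_{k+1}/M}c_i .
$$
By adding zero eigenvalues, we may assume that $N$ is the right endpoint of one of the groups $I_k$. We ignore the later groups.

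The indices outside the groups have mass at most $2/L+2\delta^2M^{j_0+L}$. This is at most $3\varepsilon^2$ when $\delta$ is small. We also have $\sum_kw_k^2\le2$ and $|I_k|\ge n_k\ge N_1$. Finally, the interval $(n_k/M,n_k]$ has at least $n_k/2$ elements, so monotonicity gives
$$
c_i\le\frac{2w_k^2}{n_k}\le\frac{K^2w_k^2}{|I_k|}\qquad(i\in I_k).\tag{3.5}
$$

**Step 2: making each group Gaussian given the past.** To *blur* a random vector, multiply it by $\sqrt{1-\varepsilon^2}$ and add $\varepsilon$ times a fresh standard Gaussian vector. A centered coordinate of variance one keeps its variance, and moves by at most $\sqrt2\,\varepsilon$ in $L^2$.

Let $P_0=(\tilde R,\tilde S)$ be the blur of $(R,S)$. Given $P_{k-1}$, let $\bar U_k$ be the image of $U_{I_k}$ under the $W_2$-optimal map from its conditional law to the standard Gaussian law. Define $\bar V_k$ from $V_{I_k}$ in the same way. The conditional laws have densities, by the information bound below, and the maps can be chosen measurably [14, Ch. 5]. Let $(\tilde U_k,\tilde V_k)$ be the blur of $(\bar U_k,\bar V_k)$, and set $P_k=(P_{k-1},\tilde U_k,\tilde V_k)$.

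Conditionally on $P_{k-1}$, the pair $(\tilde U_k,\tilde V_k)$ is a coupling. In particular, the concatenations $\tilde U$ and $\tilde V$ are standard Gaussian vectors indexed by $\bigcup_kI_k$.

The vector $P_{k-1}$ has at most $2n_k/M$ coordinates. Each has variance one. Given $(U,V)$ and the preceding coordinates, each is normal with variance $\varepsilon^2$. By the chain rule for differential entropy, the mutual information satisfies
$$
\mathrm I\big((U,V);P_{k-1}\big)\le\frac{2n_k}{M}\log\frac1\varepsilon\le2\varepsilon^2n_k .
$$
The expected relative entropy of the conditional law of $U_{I_k}$ with respect to $\gamma$ equals $\mathrm I(U_{I_k};P_{k-1})$, so it obeys the same bound. By (3.4),
$$
\mathbb E|U_{I_k}-\bar U_k|^2\le4\varepsilon^2n_k .
$$
Together with (3.5), this yields
$$
\sum_k\sum_{i\in I_k}a_i^2\,\mathbb E(U_i-\tilde U_i)^2\le\sum_k2\cdot\frac{2w_k^2}{n_k}\cdot4\varepsilon^2n_k+4\varepsilon^2\le36\varepsilon^2 .
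$$
The same estimate holds for $b$ and $V$.

Take an independent copy of the whole construction, and put
$$
\zeta_k=\Big(\sum_{i\in I_k}a_i\tilde U_i\tilde U_i',\ \sum_{i\in I_k}b_i\tilde V_i\tilde V_i'\Big).
$$
By Lemma 2.1(ii) and the bound on the discarded mass, $\sum_k\zeta_k$ is within $C\varepsilon$ of $(\xi,\eta)$ in $L^2$. Write $\zeta_0=\frac12(\tilde R+\tilde R',\tilde S+\tilde S')$. By (2.4), for all $F\in\mathcal S$,
$$
\mathbb EF(D_0,D_1)\le\mathbb EF\Big(\zeta_0-\tfrac1{\sqrt2}\sum_{k\ge1}\zeta_k\Big)+C\varepsilon .
$$

**Step 3: replacing the groups one by one.** We follow Lindeberg's method. Let $Z$ be a standard Gaussian vector independent of everything else, and let $\zeta_k^*=\sum_{i\in I_k}(a_i,b_i)Z_i$. Replace $\zeta_k$ by $\zeta_k^*$, starting from the last group and ending with $k=1$.

At step $k$, condition on $P_{k-1}$, $P_{k-1}'$ and $(\zeta_l^*)_{l>k}$. All terms other than the $k$-th are then fixed. The pairs $(\tilde U_k,\tilde V_k)$ and $(\tilde U_k',\tilde V_k')$ are independent couplings, in general with different laws. By (3.5) and Proposition 3.1, the replacement lowers the expectation by at most $\varepsilon w_k^2$. These errors sum to at most $2\varepsilon$.

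The sum $\sum_k\zeta_k^*$ is within $C\varepsilon$ in $L^2$ of $(\langle a,Z\rangle,\langle b,Z\rangle)$, which has the law of $\Gamma_\rho$. Hence
$$
\mathbb EF(D_0,D_1)\le\mathbb E\bar F\big(\tfrac12(R+R',S+S')\big)+C\varepsilon,
\qquad \bar F(z)=\mathbb EF\big(z-\Gamma_\rho/\sqrt2\big).
$$

**Step 4: the norms.** The function $\bar F$ belongs to $\mathcal S$. Every limit in law of $\frac12(R+R',S+S')$ has both marginals equal to $\mathcal N(0,1/2)$. By (F1) and (F3), the last expectation is at most $\mathbb E\bar F(G/\sqrt2,G/\sqrt2)+o(1)$.

When $G$ and $\Gamma_\rho$ are independent, $((G,G)-\Gamma_\rho)/\sqrt2$ has the law of $\Gamma_{(1+\rho)/2}$. Since $\varepsilon$ is arbitrary, we obtain
$$
\sup_{F\in\mathcal S}\big[\mathbb EF(D_0,D_1)-\mathbb EF(\Gamma_{(1+\rho)/2})\big]\le o(1).
$$

Fix $\theta>0$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\theta,\infty)$. A positive multiple of $\chi(z_1-s)\chi(z_2-t)$ belongs to $\mathcal S$, with a factor independent of $s$ and $t$. This gives (2.1) with an additional error of at most $\theta$. Letting $\theta\to0$ finishes the proof. ∎

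## 4 Optimal plans

*Proof of Theorem 2.1(ii).* It suffices to consider subsequences along which $\rho$ and the law of $(D_0,D_1)$ converge. Keep the notation $\rho$ for the limit, and let $H$ be the limiting distribution function. Its marginals are normal, so $H$ is continuous and the convergence to $H$ is uniform.

By part (i), $H\le\Phi_{(1+\rho)/2}$. Hoeffding's covariance identity and (2.5) give
$$
\iint\big(\Phi_{(1+\rho)/2}-H\big)\,ds\,dt=\tfrac12\lim\big[(1-\mathbb E[RS])+(\rho-\mathbb E[\xi\eta])\big].
$$
Both terms on the right are asymptotically nonnegative, by Cauchy–Schwarz and Lemma 2.1(i). Thus $H=\Phi_{(1+\rho)/2}$ exactly when both tend to zero, which is the definition of alignment. ∎

The two conditions in this definition compete in fixed dimension. The next construction shows that they become compatible as $\delta\to0$.

**The shell plan.** Let $\ell=\lceil1/\delta\rceil$. Use the quantiles of $\sum_i\alpha_iu_i^2$ to cut $\mathbb R^N$ into consecutive shells $A_1,\dots,A_\ell$ of Gaussian measure $1/\ell$. Define $B_1,\dots,B_\ell$ from $\beta$ in the same way. On $A_j$, let $T$ be the $W_2$-optimal map from $\gamma(\cdot\,|A_j)$ to $\gamma(\cdot\,|B_j)$. The map $T$ preserves $\gamma$, and the shell plan is defined by $V=T(U)$.

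This plan does not depend on $p$ or $q$. If $m\ge n$ and $\Sigma_0$ is nonsingular, it is induced by a map from $\mathbb R^m$ to $\mathbb R^n$.

*Proof of Theorem 2.1(iii).* Under the shell plan, the quantile ranks of $R$ and $S$ differ by at most $1/\ell$. Both distribution functions converge uniformly to the normal one. Hence $R-S\to0$ in probability, and $\mathbb E[RS]\to1$ by the moment bounds.

Each conditioned measure has relative entropy $\log\ell$ with respect to $\gamma$. By (3.4) and the triangle inequality for $W_2$, we have $\mathbb E|U-V|^2\le8\log\ell$. Lemma 2.1(ii) then gives
$$
\Big\|\eta-\sum_ib_iU_iU_i'\Big\|_2\le4\delta\sqrt{\log\ell}.
$$
Therefore $\rho\ge\mathbb E[\xi\eta]\ge\rho-4\delta\sqrt{\log\ell}$, and the shell plans are aligned. ∎

## 5 Value of the distances and particular cases

### 5.1 Proof of Theorem 2.2

Let $\tau_i=\operatorname{tr}\Sigma_i$. We have $|X-X'|^2=2\tau_0(1+\lambda D_0)$ with $\lambda=\sqrt2\,|\alpha|/\tau_0$. Since $|\alpha|^2\le\alpha_1\tau_0$, we have $\lambda\le\sqrt2\,\delta$. For $t\ge-1$,
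$$
|(1+t)^{q/2}-1-qt/2|\le C_q(t^2+|t|^{2+q}).
$$
It follows that, in every $L^r$ with $r<\infty$,
$$
|X-X'|^q=(2\tau_0)^{q/2}\big(1+\tfrac q2\lambda D_0+O(\lambda^2)\big).
$$
In particular,
$$
s_0=(1+o(1))\sqrt2\,q\,(2\tau_0)^{q/2-1}|\alpha|,\qquad
\mathbb E|X-X'|^q=(2\tau_0)^{q/2}+o(s_0),\tag{5.1}
$$
and the same formulas hold for $\nu$.

After a common dilation, assume that $s_0^2+s_1^2=1$. For any plan, we can write
$$
|X-X'|^q-|Y-Y'|^q=\Delta+W,
$$
where $W$ is centered and $W=s_0D_0-s_1D_1+o(1)$ in every $L^r$. Define
$$
\mathcal E=\|\Delta+W\|_p^2-\|\Delta+\sigma G\|_p^2 .
$$
We must show that $\liminf\mathcal E\ge0$ along any sequence with $\delta\to0$, and determine when $\mathcal E\to0$.

Pass to a subsequence along which $s_0,s_1,\rho$ and the law of $(D_0,D_1)$ converge, and $\Delta$ converges in $[-\infty,\infty]$. Let $W_\infty$ be the limit in law of $W$, and keep the notation $\sigma$ for its limit. For integrable variables $A$ and $B$,
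$$
\mathbb E(A-B-c)_+=\int\big[\mathbb P(B\le t-c)-\mathbb P(A\le t,\ B\le t-c)\big]\,dt .
$$
Theorem 2.1(i) therefore implies that $\psi(c):=\mathbb E(W_\infty-c)_+-\mathbb E(\sigma G-c)_+$ is nonnegative. Both variables are centered. For every convex $\varphi$ of polynomial growth, it follows that
$$
\mathbb E\varphi(W_\infty)-\mathbb E\varphi(\sigma G)=\int\psi(c)\,\varphi''(dc)\ge0.\tag{5.2}
$$

If $\Delta$ has a finite limit $\Delta_\infty$, apply (5.2) to $\varphi(z)=|\Delta_\infty+z|^p$. This gives $\lim\mathcal E\ge0$.

If $|\Delta|\to\infty$, use the expansion
$$
|1+t|^p=1+pt+\tfrac12p(p-1)t^2+O(|t|^3+|t|^{p+3}),
$$
which holds for all real $t$, at $t=W/\Delta$. It yields
$$
\|\Delta+W\|_p^2=\Delta^2+(p-1)\mathbb EW^2+O(1/|\Delta|),
$$
and likewise for $\sigma G$. Thus $\lim\mathcal E=(p-1)(\mathbb EW_\infty^2-\sigma^2)$, which is nonnegative by (5.2).

For aligned plans, $W_\infty$ has the law of $\sigma G$ by Theorem 2.1(ii). Hence $\mathcal E\to0$ in both cases. Since aligned plans exist, (2.2) follows.

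Conversely, suppose that $p>1$ and $\mathcal E\to0$. In both cases, (5.2) is an equality for a function with $\varphi''>0$ almost everywhere. Hence $\psi=0$ and $\mathbb EW_\infty^2=\sigma^2$. If $s_0s_1$ stays away from zero, this forces $\mathbb E[D_0D_1]-(1+\rho)/2\to0$. By (2.5) and Lemma 2.1(i), the plans are aligned. ∎

### 5.2 Problem restricted to Gaussian plans

Let $GGW_{p,q}$ be the infimum in (GW) over Gaussian plans.

**Proposition 5.1.** *With $\sigma_{\rm g}^2=s_0^2+s_1^2-2\rho s_0s_1$,*
$$
GGW_{p,q}^2(\mu,\nu)=\|\Delta+\sigma_{\rm g}G\|_p^2+o(s_0^2+s_1^2).
$$

*Proof.* Under a Gaussian plan, $D_0$ and $D_1$ are centered quadratic forms in one standard Gaussian vector. Their matrices have operator norm at most $\delta$. Diagonalizing any linear combination and applying Lyapunov's theorem shows that every limit law of the pair is normal. By Isserlis' formula, its correlation is $\|\operatorname{Cov}(X,Y)\|_F^2/(|\alpha||\beta|)$. This is at most $\rho$, with equality for $V=U$. The argument of Section 5.1 now applies with $\rho$ in place of $(1+\rho)/2$. ∎

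The two variances satisfy
$$
\sigma_{\rm g}^2-\sigma^2=(1-\rho)s_0s_1,\qquad 2\sigma^2-\sigma_{\rm g}^2=(s_0-s_1)^2.
$$
Hence $\sigma\le\sigma_{\rm g}\le\sqrt2\,\sigma$, with equality on the right when $s_0=s_1$.

### 5.3 Particular cases

**The quadratic problem.** For $p=q=2$, we have exactly $\Delta=2(\tau_0-\tau_1)$, $s_0^2=8|\alpha|^2$ and $s_1^2=8|\beta|^2$. The main term of (2.2) is
$$
4(\tau_0-\tau_1)^2+4(|\alpha|-|\beta|)^2+4|\alpha-\beta|^2=LGW_2^2(\mu,\nu).
$$
Of the two bounds of [10], the lower one is therefore the asymptotic value. This case needs only Lemma 2.1 and the shell plan.

**Mémoli's distances.** For $q=1$, formulas (2.2) and (5.1) give
$$
GW_{p,1}(\mu,\nu)=\big\|\sqrt{2\tau_0}-\sqrt{2\tau_1}+\bar\sigma G\big\|_p+o\Big(\frac{|\alpha|}{\sqrt{\tau_0}}+\frac{|\beta|}{\sqrt{\tau_1}}\Big),
$$
where
$$
\bar\sigma^2=\frac{|\alpha|^2}{\tau_0}+\frac{|\beta|^2}{\tau_1}-\frac{|\alpha||\beta|+\langle\alpha,\beta\rangle}{\sqrt{\tau_0\tau_1}}.
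$$

For example, take $\Sigma_0=2I_{5k}$ and $\Sigma_1=\operatorname{diag}(3I_{2k},\frac12I_{8k})$. Both traces equal $10k$, both squared Frobenius norms equal $20k$, and $\rho=3/4$. For every $p\ge1$, as $k\to\infty$,
$$
GW_{p,1}\to\|G\|_p/\sqrt2,\qquad GGW_{p,1}\to\|G\|_p .
$$
In particular, $GW_{1,1}\to1/\sqrt\pi$.

**Inner products.** Steps 1 to 3 of Section 3.2, without the term $\zeta_0$, show that $(\xi,\eta)$ satisfies (2.1) with $\Phi_\rho$ on the right. The plan $V=U$ attains this bound by the central limit theorem. For centered Gaussian measures, the argument of Section 5.1 then gives
$$
\inf_{\pi\in\Pi(\mu,\nu)}\big\|\langle X,X'\rangle-\langle Y,Y'\rangle\big\|_p=\|G\|_p\,|\alpha-\beta|+o(|\alpha|+|\beta|).
$$
For this cost, matching principal components is asymptotically optimal for every $p\ge1$. It is exactly optimal for $p=2$ by [10].

## 6 Conclusion

For Gaussian measures of large stable rank, formula (2.2) gives the unrestricted Gromov–Wasserstein distance for all exponents. The same plans are asymptotically optimal for all these costs. They match the principal components and, at the same time, the distances to the center. The results are asymptotic, and we have not extracted a rate of convergence. The exact value for general spectra in fixed dimension remains open.

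## 7 Appendix: proofs of the lemmas

### 7.1 Proof of Lemma 2.1

Let $u_{ij}=\mathbb E[U_iV_j]$ and $u'_{ij}=\mathbb E[U_i'V_j']$, and put $t_{ij}=(u_{ij}^2+u_{ij}'^2)/2$. Then
$$
\mathbb E[\xi\eta]=\sum_{i,j}a_ib_ju_{ij}u'_{ij}\le\sum_{i,j}a_ib_jt_{ij}.
$$
By Bessel's inequality, the row and column sums of $(t_{ij})$ are at most one. Hence $\sum_{i\le k,\,j\le l}t_{ij}\le\min(k,l)=\langle\mathbf 1_k,\mathbf 1_l\rangle$. The vectors $a$ and $b$ are nonnegative combinations of the $\mathbf 1_k$, so (i) follows by bilinearity.

The left side of (ii) equals
$$
2\sum_ia_i^2-2\sum_{i,j}a_ia_ju_{ij}^2\le2\sum_ia_i^2(1-u_{ii}^2).
$$
We conclude with $1-u_{ii}^2\le2(1-u_{ii})=\mathbb E(U_i-V_i)^2$. ∎

### 7.2 Proof of Lemma 3.1

The central limit theorem shows that $x$ and $y$ are standard Gaussian vectors. All joint moments converge along the subsequence, because moments of every order are bounded.

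We use the classical approximation of Hermite polynomials by elementary symmetric polynomials [9]. Write $U_A=\prod_{i\in A}U_i$. For an index set $B$, put
$$
e_k=|B|^{-k/2}\sum_{A\subset B,\,|A|=k}U_AU_A',\qquad p_r=|B|^{-r/2}\sum_{i\in B}(U_iU_i')^r .
$$
As formal power series,
$$
\sum_ke_kt^k=\exp\Big(\sum_{r\ge1}(-1)^{r-1}p_rt^r/r\Big),\qquad
\sum_k\frac{h_k(p_1)}{\sqrt{k!}}\,t^k=\exp(p_1t-t^2/2).
$$
As $|B|\to\infty$, the variable $p_1$ stays bounded, $p_2\to1$, and $p_r\to0$ for $r\ge3$, in every $L^s$ with $s<\infty$. Comparing coefficients gives
$$
h_k(p_1)-\sqrt{k!}\,e_k\to0\quad\text{in every such }L^s.\tag{7.1}
$$

Each of the families $(U_A)$, $(V_A)$, $(U'_A)$, $(V'_A)$ is orthonormal. For any collections $\mathcal A$ and $\mathcal B$ of index sets, independence, Cauchy–Schwarz and Bessel's inequality give
$$
\Big|\mathbb E\Big[\sum_{A\in\mathcal A}U_AU_A'\sum_{B\in\mathcal B}V_BV_B'\Big]\Big|
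=\Big|\sum_{A,B}\mathbb E[U_AV_B]\,\mathbb E[U_A'V_B']\Big|\le\min(|\mathcal A|,|\mathcal B|).\tag{7.2}
$$

Apply (7.1) in each block. Up to an error tending to zero in $L^2$, the variable $h_\kappa(x^{(d)})$ equals $\sqrt{\kappa!}\,d^{-|\kappa|/2}\sum_{A\in\mathcal A}U_AU_A'$. Here $\mathcal A$ consists of the sets with $\kappa_j$ elements in each $B_j$, so $|\mathcal A|\le d^{|\kappa|}$. The same holds for $h_\lambda(y^{(d)})$. By (7.2), the inner product of the two approximations is at most
$$
\sqrt{\kappa!\,\lambda!}\;d^{\min(|\kappa|,|\lambda|)-(|\kappa|+|\lambda|)/2}
$$
in absolute value. This tends to zero when $|\kappa|\ne|\lambda|$, which proves (3.2).

For (3.3), apply (7.1) to the union of the first $j$ blocks for $U$, and to the union of the first $l$ blocks for $V$. Then (7.2) gives the bound
$$
k!\,(jd)^{-k/2}(ld)^{-k/2}\binom{\min(j,l)\,d}{k}\le\Big(\frac{\min(j,l)}{\sqrt{jl}}\Big)^k.\qquad∎
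$$

### 7.3 Proof of Lemma 3.2

Let $\mathcal H_k$ be the span of the $h_\kappa$ with $|\kappa|=k$. For $f\in\mathbb R^J$, define the Wick powers $H_k(f,\cdot)\in\mathcal H_k$ by
$$
e^{t\langle f,x\rangle-t^2|f|^2/2}=\sum_kH_k(f,x)\,t^k/k!.
$$
The degree-$k$ part of $H_k(f,x)$ in $x$ is $\langle f,x\rangle^k$. If $P\in\mathcal H_k$ has degree-$k$ part $P^{\rm top}$, then
$$
\mathbb E[P(x)H_k(f,x)]=k!\,P^{\rm top}(f).\tag{7.3}
$$
To see this, compare the coefficients of $t^k$ in the identity $\mathbb E[P(x)e^{t\langle f,x\rangle-t^2|f|^2/2}]=\mathbb EP(x+tf)$.

For arbitrary $f,g\in\mathbb R^J$, put
$$
c_k(f,g)=\frac1{k!}\,\mathbb E[H_k(f,x)H_k(g,y)].
$$
By Cauchy–Schwarz, $|c_k(f,g)|\le|f|^k|g|^k$.

*The $c_k$ are moments.* We condition on large values of $x$, as Tyan and Thomas [13] do in the scalar case. By (3.2), $\mathbb E[h_\lambda(y)\,|\,x]$ belongs to $\mathcal H_{|\lambda|}$ for every $\lambda$. There are countably many $\lambda$, so there is a set $\Omega$ of full Gaussian measure on which all these conditional expectations agree with the corresponding polynomials. For $z\in\Omega$ and all $g$ and $k$, the moment $\mathbb E[\langle g,y\rangle^k\,|\,x=z]$ is thus given by a polynomial in $z$ of degree at most $k$. By (7.3), its degree-$k$ part is $c_k(z,g)$.

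The set $\Omega$ is dense, so we can choose $z_t\in\Omega$ with $z_t/t\to f$ as $t\to\infty$. Then
$$
\mathbb E\big[\langle g,y/t\rangle^k\,\big|\,x=z_t\big]\to c_k(f,g)\qquad\text{for all }g\text{ and }k.
$$
The conditional laws of $y/t$ therefore have bounded moments of every order. A subsequential limit is the law of a random vector $\Theta_f$ such that
$$
\mathbb E\langle g,\Theta_f\rangle^k=c_k(f,g)\qquad\text{for all }g\text{ and }k.\tag{7.4}
$$

*The support bound.* Define
$$
\Lambda(f,g)=\lim_{k\to\infty}c_{2k}(f,g)^{1/(2k)}=\|\langle g,\Theta_f\rangle\|_\infty\le|f||g|.
$$
For fixed $f$, this is a seminorm in $g$. Hypothesis (3.2) is symmetric in $x$ and $y$, so the same argument shows that $\Lambda$ is a seminorm in $f$ for fixed $g$. By (3.3), we have $\Lambda(\mathbf 1_j,\mathbf 1_l)\le\min(j,l)$.

Now let $f$ and $g$ be nonnegative and nonincreasing, and put $f_{J+1}=g_{J+1}=0$. The triangle inequality in each variable gives
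$$
\Lambda(f,g)\le\sum_{j,l}(f_j-f_{j+1})(g_l-g_{l+1})\min(j,l)=\langle f,g\rangle .
$$

*Identification of the law.* We may assume that $f$ and $g$ are nonzero. Draw $r=\langle g,\Theta_f\rangle$, and then draw a centered normal pair with variances $|f|^2,|g|^2$ and covariance $r$. Given $r$, the Wick powers of orders $k$ and $l$ of its two coordinates have inner product $k!\,r^k$ if $k=l$, and zero otherwise. By (3.2) and (7.4), this mixture has the same mixed moments as $(\langle f,x\rangle,\langle g,y\rangle)$. Both laws have normal marginals, hence finite moment generating functions. They therefore coincide. ∎
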